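\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Glog}{\mathbb G_m^{log}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\et}{\textup{\'et}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
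\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LogJac}{LogJac}
\DeclareMathOperator{\divi}{div}

\title[Finite flat torsors over nodal curves via Kummer theory]{Finite flat torsors over nodal curves\\ via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mehidi and Poiret identifies the relative log flat $G$-torsors on a log curve, for $G$ finite flat and commutative, with the homomorphisms from $G^D$ to the log Jacobian. We give a short proof. The case $G=\mu_n$ is Kummer theory, and the general case follows from it by writing down the torsor attached to a homomorphism. The proof uses no spectral sequence, no Ext sheaf and no structure theorem for the log Jacobian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{1. Covers and Jacobians.}
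On a smooth projective curve over an algebraically closed field, $\mu_n$-torsors are classified by the $n$-torsion points of the Jacobian. This has a version for families and for other groups. If $f\colon X\to S$ is a prestable curve and $G$ is a finite locally free commutative $S$-group with Cartier dual $G^D$, then
\[
R^1_{fppf}f_*G\iso \sHom(G^D,\Pic_{X/S})
\]
by Raynaud \cite[Proposition 6.2.1]{Ra}. A torsor $T$ is sent to $\chi\mapsto\chi_*T$, where $\chi_*$ is change of structure group along $\chi\colon G\to\Gm$. Sections of $R^1f_*G$ are called \emph{relative $G$-torsors}.

\medskip
\noindent\textbf{2. The logarithmic version.}
When smooth curves degenerate to nodal ones, their torsors need not extend. Mehidi and Poiret study this problem with the Kummer log flat (klf) topology and the log Jacobian of Molcho and Wise \cite{MW}. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorems 1.2 and 3.13]{MP}.

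\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $f\colon X\to S$ be a log curve over an fs log scheme. Let $G$ be an abelian klf sheaf on $S$ which is klf-locally a finite locally free group scheme.
\begin{enumerate}
\item Change of structure group gives an isomorphism
\[
R^1_{klf}f_*G\iso\sHom(G^D,\LogJac_{X/S}).
\]
\item The induced map
\[
H^1_{klf}(X,G)/H^1_{klf}(S,G)\longrightarrow\Hom(G^D,\LogJac_{X/S})
\]
is injective. It is bijective if $f$ has a section, hence \'etale-locally on $S$.
\end{enumerate}
\end{theorem}

In \cite{MP} the result is printed as the bijectivity of the map in (2), without assuming a section, and the proof localizes on $S$ to obtain one. If the quotient is read as the group of relative torsors, that statement is (1). If it is read literally, the statement fails already for a smooth curve over $\R$ (Example \ref{counter}). Remark \ref{obstruction} says exactly when the literal form holds.

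\medskip
\noindent\textbf{3. Reducing to $\mu_n$.}
Locally on $S$, the curve has a section $s$ and $G$ is killed by some $n$. The proof then has two steps.

First, the Kummer sequence identifies $\LogJac_{X/S}[n]$ with the sheaf $P$ of $\mu_n$-torsors trivialized at $s$. The log Jacobian plays no further role.

Second, the $\mu_n$-torsors trivialized both at $s$ and at a variable point of $X$ form an extension $\widetilde P$ of $P$ by $\mu_n$, defined over $X$. \emph{The torsor attached to $\varphi\colon G^D\to P$ is the sheaf of lifts of $\varphi$ to $\widetilde P$.} Lifts exist locally by ordinary Cartier duality, and two evaluation maps show that this inverts change of structure group.

\medskip
\noindent\textbf{4. Earlier work.}
The proof in \cite{MP} adapts that of Raynaud. It compares two Grothendieck spectral sequences, proves that a map out of an $\sExt^2$ sheaf is injective, and applies the Leray spectral sequence. It needs the vanishing of $\sExt^1(G,\Glog)$, which is deduced from Gillibert's vanishing theorem for $\sExt^1_{klf}(G,\Gm)$ \cite{Gi} and the unique divisibility of $\Glog/\Gm$. Finally, it computes the quotient $R^1f_*\Glog/\LogJac$ from the description of $\LogJac$ as an extension of the tropical Jacobian by $\Pic^0$.

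We use none of these results, nor Raynaud's theorem. Besides basic properties of log schemes and prestable curves, our inputs are Cartier duality, the Kummer sequence and Hilbert's Theorem 90 for $\Glog$. The last one compares klf and \'etale torsors. Such a comparison is also implicit in \cite{MP}, since $\LogJac$ is defined by \'etale torsors. We share with \cite{MP} the equality $f_*\Glog=\Glog$ of \cite{MW}, which we reprove, and the observation that bounded monodromy is a saturated condition.

The devices we combine are classical. Rigidification along a section is Grothendieck's. Producing a torsor as the sheaf of splittings of an extension is due to Waterhouse \cite{Wa}. Our Lemma \ref{split} takes the place of Gillibert's theorem and is proved directly. The first half of its proof establishes an easy case of \cite[Proposition 2.3]{Ka2}, and the second half is the duality argument of \cite[VIII, 3.3.1]{SGA7}.

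Sen \cite{Se} gave an earlier klf analogue of Raynaud's theorem, with $\Gm$ in place of $\Glog$. Curves over discrete valuation rings are treated by Mehidi in \cite{Me1,Me2}. More recently, she applied the Kummer sequence and Hilbert 90 to $\mu_n$-torsors in order to prove a purity theorem on log regular schemes \cite{Me3}. That theorem concerns the extension of torsors rather than their classification.

\section*{Notation}

Log schemes and their fibre products are fine and saturated (fs), and $\overline M=M/\cO^\times$. A sheaf on a log scheme $Y$ is a sheaf on the big klf site of $Y$ \cite[2.3]{Ka1}. Torsors, cohomology and the word ``locally'' refer to this site unless we say otherwise, and ``\'etale'' means strict \'etale. A scheme over the underlying scheme of $Y$ is given the log structure pulled back from $Y$. A sheaf and its restrictions are denoted by the same letter.

\section{Background}

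\subsection{Finite flat groups}

\begin{fact}[Cartier duality, see {\cite[Chapter I]{Oo}}]\label{cartier}
On finite locally free commutative group schemes over a scheme, the functor $G\mapsto G^D=\sHom(G,\Gm)$ is exact and $G^{DD}=G$. In particular, given a short exact sequence $0\to G'\to G\to G''\to0$ of such groups, every character of $G'$ extends fppf-locally to $G$.
\end{fact}

Following \cite[1.3]{Ka2}, we write $(fin/Y)_f$ for the category of abelian sheaves on $Y$ which are locally finite locally free group schemes. By localization, this category is stable under $G\mapsto G^D$, and $G^{DD}=G$. The members of a klf cover have open image \cite[Proposition 2.5]{Ka1}, so $G$ is killed by some $n\geq1$ Zariski-locally on $Y$. If $n$ kills $G$, then it kills $G^D$, and
\[
G^D=\sHom(G,\mu_n),\qquad G=\sHom(G^D,\mu_n).
\]

\subsection{The logarithmic multiplicative group}

The functor $\Glog\colon Y\mapsto\Gamma(Y,M_Y^{gp})$ is a sheaf \cite[Theorem 3.2]{Ka1}.

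\begin{fact}[Kummer sequence, {\cite[Proposition 4.2]{Ka1}}]\label{kummer}
For every $n\geq1$, the sequence $0\to\mu_n\to\Glog\xrightarrow{n}\Glog\to0$ is exact.
\end{fact}

\begin{fact}[Hilbert 90, {\cite[\S5]{Ka1}, \cite[Theorem 3.20, Corollary 3.21]{Ni}}]\label{h90}
Every $\Glog$-torsor on a log scheme $Y$ is \'etale-locally trivial. Thus $H^1(Y,\Glog)=H^1_{\et}(Y,M_Y^{gp})$.
\end{fact}

\begin{remark}
Fact \ref{h90} is usually stated for locally Noetherian $Y$, and the general case follows by a standard limit argument. We may assume that $Y=\Spec R$ has a chart $Q$. Then $Y$ is the limit of the spectra $Y_i$ of the finitely generated $\Z[Q]$-subalgebras of $R$, with log structures given by $Q$. By \cite[Propositions 2.5 and 2.7]{Ka1}, the torsor is trivial on an affine strict fppf cover $W$ of $Y\otimes_{\Z[Q]}\Z[Q']$, for some Kummer map $Q\to Q'$. By finite presentation, $W$ comes from such a cover of some $Y_i$. Sections of $M^{gp}$ commute with filtered limits of affine log schemes along strict maps, so the cocycle on $W\times_YW$ also descends for large $i$. The torsor is therefore pulled back from a Noetherian log scheme.
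\end{remark}

\subsection{Log curves and their Jacobians}

We use the same notion of log curve as \cite{MP}. These are the proper vertical log curves of \cite{MW}.

\begin{definition}
A \emph{log curve} is a morphism $f\colon X\to S$ whose underlying morphism is a proper flat family of connected nodal curves, which is strict outside the nodes, and which has the following form at a node $e$ of the fibre over a geometric point with characteristic monoid $Q$:
\[
\overline M_{X,e}=(Q\oplus\N\alpha\oplus\N\beta)/(\alpha+\beta=\delta_e),\qquad \delta_e\in Q\setminus\{0\}.
\]
Here $\alpha$ and $\beta$ lift to local coordinates on the two branches.
\end{definition}

For any $U\to S$, the base change $X_U\to U$ is a log curve, its underlying curve is the usual base change, and $\cO_{X_U}$ pushes forward to $\cO_U$. The smooth locus of $f$ is strict and surjects onto $S$, so $f$ has sections \'etale-locally on $S$.

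Suppose that $S$ is a geometric point with characteristic monoid $Q$. Let $\Gamma$ be the dual graph of $X$, and orient its set of edges $\mathcal E$. For $z,\gamma\in\Z^{\mathcal E}$, put
\[
\langle z,\gamma\rangle=\sum_e z_e\gamma_e\delta_e,\qquad \ell(\gamma)=\sum_e|\gamma_e|\delta_e.
\]
Molcho and Wise \cite[\S\S3--4]{MW} define \emph{degree} and \emph{monodromy} homomorphisms
\[
H^1_{\et}(X,M_X^{gp})\to\Z,\qquad H^1_{\et}(X,M_X^{gp})\to\Hom(H_1(\Gamma),Q^{gp})/\Z^{\mathcal E},
\]
where $z\in\Z^{\mathcal E}$ maps to $\langle z,-\rangle$. We only use that these two maps are additive. A class has \emph{bounded monodromy} if its monodromy has a representative $\rho$ such that, for each $\gamma\in H_1(\Gamma)$, we have $N\ell(\gamma)\pm\rho(\gamma)\in Q$ for some $N\in\N$.

\begin{definition}
The \emph{log Jacobian} $\LogJac_{X/S}$ of a log curve is the \'etale sheafification of the presheaf sending $U\to S$ to the group of classes in $H^1_{\et}(X_U,M_{X_U}^{gp})$ which have degree $0$ and bounded monodromy on every geometric fibre.
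\end{definition}

\section{Classifying torsors}

Throughout this section, $f\colon X\to S$ is a log curve.

\subsection{Pointed torsors}

The case $A=\Glog$ of the next lemma is \cite[Lemma 4.6.1]{MW}.

\begin{lemma}\label{constant}
If $A$ is $\Glog$ or an object of $(fin/S)_f$, then $f_*A=A$.
\end{lemma}

\begin{proof}
The claim is local on $S$. An object of $(fin/S)_f$ is locally strict and affine over $S$, so for it the claim follows from $f_*\cO=\cO$.

For $\Glog$, we may assume that $f$ has a section $s$. We must show, after any base change, that a global section $a$ of $M_X^{gp}$ with $s^*a=1$ is trivial. As $f_*\cO=\cO$, it is enough to show that its image $\overline a$ in $\overline M_X^{gp}$ vanishes. For this we may assume that $S$ is a geometric point, with log structure $k^\times\times Q$.

On each component $C$, outside the nodes, $a$ is the product of a unit $g_C$ and a constant $q_C\in Q^{gp}$. At a node $e$, write $\overline a=q+m_e\alpha=(q+m_e\delta_e)-m_e\beta$ with $q\in Q^{gp}$ and $m_e\in\Z$. The pair $(\operatorname{ord}g_C,q_C)$ is then $(m_e,q)$ on one branch and $(-m_e,q+m_e\delta_e)$ on the other. The divisor of $g_C$ on the normalization of $C$ has degree $0$, so
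\[
0=\sum_C\deg(\divi g_C)\,q_C=-\sum_e m_e^2\,\delta_e.
\]
Since $Q$ is sharp and $\delta_e\neq0$, all the $m_e$ vanish. By connectedness $\overline a$ is a constant in $Q^{gp}$, and this constant is $s^*\overline a=0$.
\end{proof}

For a torsor $T$ on $X_U$ and a point $x\in X(U)$, write $T(x)$ for the set of sections of $x^*T$ over $U$. Given a section $s$ of $f$, a \emph{pointed torsor} is a pair $(T,t)$ with $t\in T(s)$.

\begin{lemma}\label{pointed}
Suppose that $f$ has a section $s$, and let $A$ be as in Lemma \ref{constant}. Pointed $A$-torsors have no nontrivial automorphisms, and for all $U\to S$ we have
\[
\{\text{pointed $A$-torsors on $X_U$}\}/{\simeq}\ =\ H^1(X_U,A)/H^1(U,A)\ =\ (R^1f_*A)(U).
\]
\end{lemma}

\begin{proof}
The automorphism group of $T$ is $A(X_U)=A(U)$, which acts simply transitively on $T(s)$ if this set is nonempty. So pointed torsors have no nontrivial automorphisms, and their classes form the kernel of $s^*\colon H^1(X_U,A)\to H^1(U,A)$. As $s^*f^*=\mathrm{id}$, this gives the first equality. Isomorphisms of pointed torsors are unique, so they glue and satisfy the cocycle condition. Hence the left-hand side is a sheaf in $U$. It is the quotient of $U\mapsto H^1(X_U,A)$ by classes which vanish locally on $U$, so it is $R^1f_*A$.
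\end{proof}

\subsection{Torsors under \texorpdfstring{$\mu_n$}{mu n}}

\begin{proposition}\label{mun}
There is a natural inclusion $\LogJac_{X/S}\subset R^1f_*\Glog$, and for all $n\geq1$,
\[
R^1f_*\mu_n=(R^1f_*\Glog)[n]=\LogJac_{X/S}[n].
\]
\end{proposition}

\begin{proof}
Whenever $X_U$ has a section, Lemma \ref{pointed} and Fact \ref{h90} give
\[
(R^1f_*\Glog)(U)=H^1_{\et}(X_U,M_{X_U}^{gp})/H^1_{\et}(U,M_U^{gp}).
\]
\'Etale-locally on $U$, sections exist and classes in the denominator vanish. So $R^1f_*\Glog$ is the \'etale sheafification of $U\mapsto H^1_{\et}(X_U,M_{X_U}^{gp})$, which gives the inclusion.

The first equality follows from the long exact sequence of Fact \ref{kummer}, because $n$ is surjective on $f_*\Glog=\Glog$.

For the second, we check that on a geometric fibre, a class killed by $n$ has degree $0$ and bounded monodromy. The degree vanishes since $\Z$ is torsion-free. If $\rho$ represents the monodromy, then $n\rho=\langle z,-\rangle$ for some $z\in\Z^{\mathcal E}$. Taking $N\geq|z_e|$ for all $e$, we get
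\[
n\bigl(N\ell(\gamma)\pm\rho(\gamma)\bigr)=\sum_e\bigl(nN|\gamma_e|\pm z_e\gamma_e\bigr)\delta_e\in Q.
\]
As $Q$ is saturated, $N\ell(\gamma)\pm\rho(\gamma)\in Q$.
\end{proof}

\subsection{Torsors under finite flat groups}

\begin{lemma}\label{split}
Let $0\to\mu_n\to E\to H\to0$ be an exact sequence of sheaves of $\Z/n\Z$-modules on a log scheme $Y$, with $H$ in $(fin/Y)_f$. Then the sequence splits locally on $Y$.
\end{lemma}

\begin{proof}
We may assume that $H$ is a finite locally free group scheme and that $Y$ has a chart $Q\to M_Y$. This is also a chart for $H$. By Facts \ref{kummer} and \ref{h90}, \'etale-locally on $H$ the $\mu_n$-torsor $E\to H$ is the torsor of $n$-th roots of a section $uq$ of $M_H^{gp}$, with $u$ a unit and $q\in Q^{gp}$. As $Q^{gp}$ is finitely generated, all its elements become $n$-th powers in $\Glog$ on a single cover of $Y$. After base change to this cover, $E\to H$ is given \'etale-locally on $H$ by an equation $t^n=u$. By \'etale descent, $E$ is now a finite locally free group scheme.

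By Fact \ref{cartier}, the inclusion $\mu_n\to\Gm$ extends locally to a character of $E$. Since $n$ kills $E$, this character takes values in $\mu_n$, so it splits the sequence.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $f$ has a section $s$, and let $G$ be an object of $(fin/S)_f$ killed by $n$. Then
\[
\Phi\colon R^1f_*G\to\sHom(G^D,R^1f_*\mu_n),\qquad T\mapsto(\chi\mapsto\chi_*T)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The hypotheses are stable under base change, so it suffices to invert $\Phi$ on global sections. Put $P=R^1f_*\mu_n$. By Lemma \ref{pointed}, its sections are the classes of pointed $\mu_n$-torsors $(V,v)$.

A log scheme over $X$ is a pair $(U,x)$ with $U$ over $S$ and $x\in X(U)$. Define
\[
\widetilde P(U,x)=\{(V,v,w) : V\text{ a $\mu_n$-torsor on }X_U,\ v\in V(s),\ w\in V(x)\}/{\simeq}.
\]
These triples have no nontrivial automorphisms, so $\widetilde P$ is a sheaf on $X$. It is an abelian group under the product of torsors. It is killed by $n$, because the canonical trivialization of $V^{\otimes n}$ sends the $n$-th power of every local section of $V$ to $1$. Since $(V,v)$ has no nontrivial automorphisms, the fibre of $\widetilde P(U,x)\to P(U)$ over $(V,v)$ is exactly $V(x)$. We therefore have an exact sequence of sheaves of $\Z/n\Z$-modules on $X$
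\begin{equation}\label{universal}
0\to\mu_n\to\widetilde P\to P\to0.
\end{equation}

Given $\varphi\colon G^D\to P$, let $T_\varphi$ be the sheaf on $X$ of homomorphisms $\sigma\colon G^D\to\widetilde P$ lifting $\varphi$. Lifts exist locally, by Lemma \ref{split} applied to the pullback of \eqref{universal} along $\varphi$. Two lifts differ by a unique section of $\sHom(G^D,\mu_n)=G$. So $T_\varphi$ is a $G$-torsor on $X$. We check that $\varphi\mapsto T_\varphi$ is inverse to $\Phi$.

Let $\chi\in G^D(U)$ and write $\varphi(\chi)=(V,v)$. If $\sigma$ is a section of $T_\varphi$ at a point $x$ of $X_U$, then $\sigma(\chi)=(V,v,w)$ for a unique $w\in V(x)$. The map $\sigma\mapsto w$ is a morphism $T_\varphi\to V$ over $X_U$, equivariant along $\chi\colon G\to\mu_n$. Hence $\chi_*T_\varphi\simeq V$, and so $\Phi(T_\varphi)=\varphi$.

Conversely, represent a global section of $R^1f_*G$ by a pointed torsor $(T,t)$, and put $\varphi=\Phi(T)$. Each $t'\in T(x)$ defines a lift of $\varphi$, namely
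\[
\chi\longmapsto(\chi_*T,\ \chi_*t,\ \chi_*t').
\]
This gives a $G$-equivariant map $T\to T_\varphi$, which is an isomorphism since both are torsors.
\end{proof}

\begin{theorem}\label{main}
Let $f\colon X\to S$ be a log curve and $G$ an object of $(fin/S)_f$.
\begin{enumerate}
\item Change of structure group gives an isomorphism $R^1f_*G\iso\sHom(G^D,\LogJac_{X/S})$.
\item The induced map $H^1(X,G)/H^1(S,G)\to\Hom(G^D,\LogJac_{X/S})$ is injective, and is bijective if $f$ has a section.
\end{enumerate}
\end{theorem}

\begin{proof}
Change of structure group along the characters $G\to\Gm\subset\Glog$ gives a canonical diagram of \'etale sheaves
\[
R^1f_*G\longrightarrow\sHom(G^D,R^1f_*\Glog)\supset\sHom(G^D,\LogJac_{X/S}).
\]
We claim that the arrow and the inclusion are isomorphisms. This is \'etale-local on $S$, so we may assume that $f$ has a section and that some $n$ kills $G$. By Proposition \ref{mun}, both $\sHom$ sheaves then equal $\sHom(G^D,R^1f_*\mu_n)$, and (1) follows from Proposition \ref{reduction}.

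If a $G$-torsor $T$ on $X$ is trivial locally on $S$, then $f_*T$ is a torsor under $f_*G=G$, and $f^*f_*T\to T$ is an isomorphism. With (1), this proves the injectivity in (2). The last assertion follows from (1) and Lemma \ref{pointed}.
\end{proof}

\subsection{Extension of torsors}

For completeness we include the application to extension of torsors, deduced as in \cite[Corollary 3.14]{MP}.

\begin{corollary}
Suppose that $S$ is log regular, and let $S^\circ\subset S$ be the open where the log structure is trivial. Let $G$ be an object of $(fin/S)_f$ whose dual is Kummer log \'etale over $S$. Then restriction is a bijection from relative klf $G$-torsors on $X/S$ to relative fppf $G$-torsors on $X_{S^\circ}/S^\circ$.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.11]{HMOP}, the map $\LogJac_{X/S}(Z)\to\LogJac_{X/S}(Z\times_SS^\circ)$ is bijective for every log smooth $Z\to S$. Taking $Z=G^D$ and $Z=G^D\times_SG^D$ shows that homomorphisms $G^D\to\LogJac_{X/S}$ extend uniquely from $S^\circ$ to $S$. Now apply Theorem \ref{main}(1), noting that the klf covers of a scheme with trivial log structure are its fppf covers.
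\end{proof}

\subsection{Curves without a section}

We end by explaining why Theorem \ref{main}(2) needs a hypothesis. Nothing above depends on this discussion.

\begin{remark}\label{obstruction}
By Lemma \ref{constant} and Theorem \ref{main}(1), the low-degree terms of the Leray spectral sequence form an exact sequence
\[
0\to H^1(X,G)/H^1(S,G)\to\Hom(G^D,\LogJac_{X/S})\to H^2(S,G)\xrightarrow{f^*}H^2(X,G).
\]
So the map in Theorem \ref{main}(2) is bijective exactly when $f^*$ is injective on $H^2(S,G)$.
\end{remark}

\begin{example}\label{counter}
Let $S=\Spec\R$, let $X$ be the smooth projective model of $y^2=-(x^4+1)$, both with trivial log structure, and let $G=\mu_2$. Then $\Hom(G^D,\LogJac_{X/S})=J(\R)[2]$, where $J$ is the Jacobian of $X$.

On $X_{\mathbb C}$, the function $g=x^2+i$ has only double zeros and poles, so $\divi g=2D$. From $g\overline g=-y^2$ we get $D+\overline D=\divi y$. Hence $\overline D\sim-D\sim D$, and $[D]\in J(\R)[2]$.

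Suppose that $[D]$ comes from a $\mu_2$-torsor on $X$. Then $D$ is linearly equivalent to a real divisor $D'$ with $2D'=\divi h$ for some $h\in\R(X)^\times$. It follows that $g=hu^2$ with $u\in\mathbb C(X)^\times$, so that $-y^2=(hu\overline u)^2$. Thus $-1$ is a square in $\R(X)$, which is impossible since $X$ is geometrically integral. Therefore $H^1(X,\mu_2)/H^1(S,\mu_2)$ is a proper subgroup of the finite group $J(\R)[2]$, and the two groups are not isomorphic.
\end{example}

\end{document}
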